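\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\cliff}{Cliff}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title{A Short Proof of Ginensky's Theorems on the Clifford Index and Determinantal Equations for Secant Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
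We give a short proof of Ginensky's theorem that the Clifford index of a curve is the first rank at which the rank loci in bicanonical space differ from the secant varieties. We then prove his theorem on the conjecture of Eisenbud, Koh, and Stillman, in the stronger form due to Agostini and Park: if $A$ and $B$ have degree at least $2g+k$, and are not isomorphic when both degrees equal $2g+k$, then the ideal of $\Sec^{k-1}(C)$ in the embedding by $A\otimes B$ is generated by minors of size $k+1$. The argument computes the cohomology of one line bundle in two ways. It uses no earlier result on the equations or singularities of secant varieties, and it works in every characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a line bundle $L$ on a smooth curve $C$ of genus $g$ factors as $A\otimes B$. A linear functional $\xi$ on $H^0(L)$ then gives a bilinear form $(a,b)\mapsto\xi(ab)$ on $H^0(A)\times H^0(B)$. Evaluation at a point gives a form of rank at most one, so the minors of size $j+1$ vanish on $\Sec^{j-1}(C)$, the variety swept out by the spans of $j$ points. Ginensky \cite{Gi} asked when these minors define the secant variety, and gave two principal answers. His Main Theorem \cite[Theorem 2.1]{Gi} is set theoretic: for $A=B=K_C$ the answer is governed by the inequality $j<\cliff(C)$. His second answer \cite[Theorem 7.4]{Gi} is that the minors define $\Sec^{k-1}(C)$ as a scheme once $A$ and $B$ have degree at least $2g+k+1$. We prove both.

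The second statement is the harder one. Eisenbud, Koh, and Stillman \cite{EKS} treated the curve itself and conjectured the extension to secant varieties, and Ravi \cite{Ra} proved the set theoretic version. Agostini and Park \cite{AP}, and independently Choe \cite{Ch}, showed in characteristic zero that the minors generate the homogeneous ideal. Both start from the theorem of Ein, Niu, and Park \cite{ENP} that this ideal is generated in degree $k+1$, a theorem which is proved together with the normality and projective normality of the secant varieties. A separate argument then shows that the minors span the equations of that degree.

The main simplification here is that a single duality, Lemma \ref{L:duality}, does both jobs. It converts $H^i$ on one symmetric product of $C$ into $H^{e+i}$ on another, of dimension $e$. For $i>0$ this gives the vanishing needed to bound the degrees of the generators. For $i=0$ it reduces the spanning statement to the fact that general points impose independent conditions on a linear series. Normality plays no part.

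The paper is arranged as follows. Section 2 proves the characterization of the Clifford index. For equality below the Clifford index we keep Ginensky's plan, which is close to the method of \cite{GL}; a version with rank two bundles is in \cite[Theorem 5.1]{CFP}. Working with functionals on $\OO_D$ removes the cocycles, local coordinates and extensions, and the strict inclusions come from the residue theorem. Section 3 does the same for line bundles of large degree. Section 4 contains the duality and its two consequences, and Section 5 deduces the conjecture of Eisenbud, Koh, and Stillman.

Beyond the two theorems above, \cite{Gi} also asserts scheme theoretic equality in the whole range below the Clifford index. We obtain only part of that further assertion, and Section 6 says which part.

Apart from textbook facts (Riemann--Roch, Serre duality and vanishing, cohomology and base change), the only result we quote is the existence of a pencil of degree $\lfloor (g+3)/2\rfloor$. It is not needed in Sections 4 and 5.

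\section{The Clifford Index}

Let $C$ have genus $g\ge3$ and canonical bundle $K$. By the theorems of Noether and Petri, the canonical model of $C$ is projectively normal and cut out by quadrics, with the exception of hyperelliptic curves for the first property, and also of trigonal curves and plane quintics for the second. The exceptions are the curves of Clifford index zero and one.

\begin{defn}
For a line bundle or divisor $P$ put $\cliff(P)=\deg P-2h^0(P)+2$. The Clifford index $\cliff(C)$ is the minimum of $\cliff(P)$ over all $P$ with $h^0(P)\ge2$ and $h^1(P)\ge2$. A plane quartic has no such $P$, and is assigned the index $1$.
\end{defn}

We write tensor products of line bundles on $C$ additively. Riemann--Roch gives
\[
\cliff(P)=\cliff(K-P),\qquad h^0(P)+h^1(P)=g+1-\cliff(P).
\]
Put $\gamma=\lfloor (g-1)/2\rfloor$. In any characteristic, $C$ carries a line bundle of degree $\gamma+2$ with at least two independent sections \cite{KL}. Such a bundle has $h^1\ge g-1-\gamma$, and it follows that $\cliff(C)\le\gamma$.

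In $H^1(T_C)=H^0(2K)^\vee$, let $\Sigma_j$ be the affine cone over the secant variety $\Sec^{j-1}(C)$ of the bicanonical curve, with $\Sigma_0=\{0\}$. Let $R^j$ be the locus of those $\xi$ which have rank at most $j$ as bilinear forms on $H^0(K)$.

\begin{thm}[Ginensky's characterization of the Clifford index]\label{T:main}
As sets, $\Sigma_j=R^j$ for $0\le j<\cliff(C)$, and $\Sigma_j\subsetneq R^j$ for $\cliff(C)\le j<(3g-3)/2$.
\end{thm}

\noindent{\bf Remark.} The last bound on $j$ is not written in \cite{Gi}, but it is necessary: for larger $j$ both sets are the whole space, by Lemma \ref{L:dim}.

\medskip
\noindent{\bf Notation}

\smallskip
Throughout, $C$ is a smooth projective curve over an algebraically closed field $\Bbbk$ of any characteristic, and $C_n$ is the variety of effective divisors of degree $n$. The following definitions and three lemmas apply to any factorization $L=A+B$, in any genus.

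Put $U=H^0(L)$. The rank of $\xi\in U^\vee$ is the rank of the form $\xi(ab)$ on $H^0(A)\times H^0(B)$, and $R^j\subset U^\vee$ is the subscheme defined by the minors of size $j+1$. For an effective divisor $D$, let $r_A(D)$ be the dimension of the cokernel of $H^0(A)\to H^0(A|_D)$.

\begin{defn}
The space of \emph{Schiffer variations supported on $D$} is the image $T(D)$ of $H^0(L|_D)^\vee\to U^\vee$, that is, the annihilator of $H^0(L-D)$. A functional on $H^0(L|_D)$ is \emph{primitive} if it does not factor through $H^0(L|_{D'})$ for any $D'<D$. Its image in $U^\vee$ is then said to be \emph{primitive on $D$}.
\end{defn}

An element of $T(D)$ has rank at most $\deg D$, and is primitive on some $D'\le D$. The cone $\Sigma_j$ over $\Sec^{j-1}(C)$ is the closure of $\bigcup_{D\in C_j}T(D)$, so $\Sigma_j\subset R^j$. This union is the image of a vector bundle of rank $j$ over $C_j$, so $\Sigma_j$ is irreducible of dimension at most $2j$. If $\deg L-j\ge 2g-1$, the $T(D)$ form a subbundle of $C_j\times U^\vee$, and their union is already closed.

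\begin{lemma}\label{L:rank}
A functional $\tau$ on $H^0(L|_D)$ is primitive if and only if the pairing $\tau(ab)$ on $H^0(A|_D)\times H^0(B|_D)$ is perfect. If $\xi$ is primitive on $D$, then
\[
\rk\xi\ge\deg D-r_A(D)-r_B(D).
\]
\end{lemma}

\begin{proof}
Trivialize $A$ and $B$ near $D$. The kernel of the pairing is the largest ideal of $\OO_D$ on which $\tau$ vanishes, and the nonzero ideals of $\OO_D$ are those of the divisors $D'<D$. This proves the first statement. The second follows because restricting one argument of a bilinear form to a subspace of codimension $r$ lowers the rank by at most $r$.
\end{proof}

The inequality is Ginensky's. The next lemma and its proof are classical, and go back to Palatini; see also \cite{La}.

\begin{lemma}\label{L:dim}
$\dim\Sigma_j=\min(2j,\dim U)$.
\end{lemma}

\begin{proof}
Any infinite collection of the spaces $T(p)$, $p\in C$, spans $U^\vee$. So if $\Sigma_{j+1}\ne U^\vee$, there is a point $p$ such that neither $\Sigma_j$ nor $\Sigma_{j+1}$ is stable under translation by $T(p)$. The irreducible set $\overline{\Sigma_j+T(p)}$ is stable, so it lies strictly between them. Hence the dimension rises by at least two at each step until the space is filled.
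\end{proof}

\begin{lemma}\label{L:unique}
Suppose that $\xi$ is primitive on $D$, that $j<\deg D$, and that $\deg L-\deg D-j\ge2g-1$. Then $\xi\notin\Sigma_j$.
\end{lemma}

\begin{proof}
Otherwise $\xi\in T(G)$ with $\deg G=j$. Since $U\to H^0(L|_{D+G})$ is onto, $\xi$ comes from a unique functional on $H^0(L|_{D+G})$. This functional kills the ideals of $D$ and of $G$. It therefore kills their sum, which is the ideal of $\gcd(D,G)<D$. This contradicts primitivity.
\end{proof}

\noindent{\bf Main Result}

\begin{proof}[Proof of Theorem \ref{T:main}]
Here $A=B=K$ and $r_K(D)=h^0(D)-1$. Put $c=\cliff(C)$. For effective $D$ we have
\begin{equation}\label{E:small}
\deg D\le 2g-2-\gamma\ \text{ and }\ \cliff(D)<c\quad\Longrightarrow\quad h^0(D)=1 .
\end{equation}
Indeed, otherwise the definition of $c$ forces $h^0(K-D)\le1$, and then $\cliff(D)=\cliff(K-D)\ge\deg(K-D)\ge\gamma\ge c$.

Let $\rk\xi\le j<c$. By Lemma \ref{L:dim}, $\xi$ is primitive on a divisor $D$ of degree at most $\lceil(3g-3)/2\rceil=2g-2-\gamma$. Lemma \ref{L:rank} gives $\cliff(D)\le j$, and then \eqref{E:small} gives $\deg D=\cliff(D)\le j$. Thus $\xi\in\Sigma_j$, which proves the equality.

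Some of the strict inclusions follow from $\dim\Sigma_j=2j$. For $j\ge g$ the locus $R^j$ is the whole space. The locus $R^{g-1}$ is defined by one determinant, so its dimension is at least $3g-4>2g-2$. For $g=3$, the symmetric matrices of rank at most one have codimension three, so $\dim R^1\ge3$. We may therefore assume that $c\le j\le g-2$ and that $C$ is not a plane quartic.

Choose $D$ computing $c$, of degree $d\le g-1$; note that $d\ge c+2$. The series $|D|$ has no base point, since removing one would lower the index. So we may take $D$ disjoint from some $D'\in|K-D|$. Let $\omega$ be a one-form with divisor $D+D'$, and for $q\in H^0(2K)$ put
\[
\xi(q)=\sum_{p\in D}\Res_p\frac q\omega=-\sum_{p\in D'}\Res_p\frac q\omega ,
\]
the sums being over the supports. The first expression shows that $\xi$ is primitive on $D$, because a simple pole has nonzero residue. The second shows that $\xi\in T(D')$. So the kernel of the form contains $H^0(K-D)$ and $H^0(K-D')$, which meet in $\Bbbk\omega$. Their sum has dimension $h^1(D)+h^0(D)-1=g-c$, whence $\rk\xi\le c$.

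Finally, add to $\xi$ the evaluations at $\max(0,j+1-d)$ distinct points outside $D$. The result has rank at most $j$, and it is primitive on a divisor of degree $\max(d,j+1)\le g-1$. By Lemma \ref{L:unique} it does not lie in $\Sigma_j$.
\end{proof}

\section{The Clifford Index for Line Bundles of Large Degree}

In this section $g\ge3$ and $A=B$ has degree at least $2g+1$, so that $r_A(D)=h^1(A-D)$.

\begin{defn}[\cite{Gi}]
$\cliff(C,A)$ is the minimum of $\deg D-2r_A(D)$ over the effective divisors $D$ with $r_A(D)>0$ and $h^0(A-D)\ge2$.
\end{defn}

\begin{thm}\label{T:large}
Let $c=\cliff(C,A)$. As sets, $\Sigma_j=R^j$ for $0\le j<c$. If the minimum $c$ is attained by a divisor with $r_A(D)=1$, then $\Sigma_c\subsetneq R^c$.
\end{thm}

\begin{proof}
By Riemann--Roch,
\begin{equation}\label{E:RR}
\deg D-2r_A(D)=\cliff(A-D)+\deg A-2g .
\end{equation}
Since $\deg A-(\gamma+2)\ge g$, there is an effective $D$ for which $A-D$ has degree $\gamma+2$ and two independent sections. Hence $c\le\gamma+\deg A-2g$.

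Let $\rk\xi\le j<c$. By Lemmas \ref{L:dim} and \ref{L:rank}, $\xi$ is primitive on some $D$ with $\deg D\le\deg A-\gamma$ and $\deg D-2r_A(D)\le j$. If $h^0(A-D)\le1$, then $\cliff(A-D)\ge\gamma$, and \eqref{E:RR} gives $j\ge c$. So $h^0(A-D)\ge2$, and the definition of $c$ forces $r_A(D)=0$. Thus $\deg D\le j$.

Now let $D$ attain the minimum with $r_A(D)=1$, so that $\deg D=c+2$. Let $\lambda$ be a nonzero functional on $H^0(A|_D)$ which kills the image of $H^0(A)$. It factors through no $D'<D$, since such a $D'$ would give a smaller minimum. Choose $s\in H^0(A)$ with no zero on $D$, and put $\xi(q)=\lambda(q/s)$. Then $\xi$ is primitive on $D$. The kernel of its form contains both $s$ and $H^0(A-D)$, so $\rk\xi\le\deg D-2=c$. Since $2\deg A-2c-2\ge 4g-2\gamma-2\ge 2g-1$, Lemma \ref{L:unique} shows that $\xi\notin\Sigma_c$.
\end{proof}

\noindent{\bf Remark.} This corresponds to \cite[Theorem 5.1]{Gi}, where the strict inclusion is stated for generic $A$. The argument there produces a variation of rank $\deg D-2$, so what it uses is a minimizing divisor with $r_A(D)=1$. We have made that the hypothesis.

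\section{A Duality Between Symmetric Products}

In this section and the next, $g\ge1$. For a line bundle $P$ on $C$, let $E_P$ be the vector bundle on $C_n$ with fiber $H^0(P|_D)$ at $D$, and let $N_P=\det E_P$. The use of these bundles to study the equations of curves comes from \cite{Vo} and \cite{EL}. We recall two standard determinants.

The first is the Vandermonde determinant. On $C^n$, restriction to the $n$ points identifies the pullback of $N_P$ with $P^{\boxtimes n}(-\Delta)$, where $\Delta$ is the sum of the pairwise diagonals.

The second is the resultant. Let $\pi_1,\pi_2$ be the projections of $C_n\times C_e$, whose points we write as $(D,F)$. The maps
\[
H^0((P-F)|_D)\to H^0(P|_D)\to H^0((P+F)|_D)
\]
are maps of bundles of rank $n$. On $C^n\times C^e$ they become triangular, and each determinant has divisor $\sum_{i,j}\{x_i=y_j\}$. So both determinants define the same divisor $X\subset C_n\times C_e$, which is independent of $P$, and the bundle with fibers $H^0((P\pm F)|_D)$ has determinant $\pi_1^*N_P(\pm X)$. The same holds, with the same $X$, when the factors are exchanged. In particular $N_{P\pm p}=N_P(\pm X_p)$, where $X_p=p+C_{n-1}$ is an ample divisor on $C_n$. It follows that
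\begin{equation}\label{E:product}
N_A\otimes N_B\cong N_{A+B}\otimes N_{\OO_C}.
\end{equation}

The next lemma is well known. We include a proof to cover all characteristics.

\begin{lemma}\label{L:coh}
The natural map $\wedge^nH^0(P)\to H^0(C_n,N_P)$ is an isomorphism. If $H^1(P)=0$, then $H^i(C_n,N_P)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Pullback to $C^n$ embeds $H^0(N_P)$ in $H^0(P)^{\otimes n}$, and the composite map from $\wedge^nH^0(P)$ is antisymmetrization, which is injective. A tensor coming from $H^0(N_P)$ is skew and vanishes on $\Delta$. To see that it is an antisymmetrization we need its coefficients $c_{iiI}$ with a repeated index, in a basis $s_i$ of $H^0(P)$, to vanish. This is automatic unless the characteristic is two. In that case restriction to a diagonal gives $(\sum_i\sqrt{c_{iiI}}\,s_i)^2=0$, with the same conclusion.

For the vanishing we use induction on $n$, the case $n=0$ being trivial. Consider
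\[
0\to N_P\to N_{P+p}\to N_{P+p}|_{X_p}\to0 .
\]
The last term is the bundle $N_P$ of $C_{n-1}$. Since $H^1(P)=0$, some $s\in H^0(P+p)$ is nonzero at $p$. For $t_i\in H^0(P)$, the section $s\wedge t_1\wedge\dots\wedge t_{n-1}$ restricts to a nonzero multiple of $t_1\wedge\dots\wedge t_{n-1}$. So restriction is onto on global sections, and by induction $H^i(N_P)\to H^i(N_{P+p})$ is injective for every $i>0$. Repeating this, $H^i(N_P)$ embeds in $H^i(N_P(mX_p))$, which is zero for large $m$.
\end{proof}

We come to the main lemma. It is modeled on Green's duality for Koszul cohomology \cite{Gr}. Computing on a product of symmetric products through both projections is also a known device; see for example \cite{CKP}.

Fix $n,e\ge1$ and line bundles $P,Q$ such that
\[
H^1(P-D)=0\ \text{ for all } D\in C_n,\qquad H^1(Q+F)=0\ \text{ for all } F\in C_e .
\]
Let $M_P$ be the kernel of the surjection $H^0(P)\otimes\OO_{C_n}\to E_P$; its fiber at $D$ is $H^0(P-D)$. On $C_e$, let $\cW_Q$ be the bundle with fiber $H^0(Q+F)$ at $F$, and put $N'_P=\omega_{C_e}\otimes N_P^{-1}$. On $C_n\times C_e$ put
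\[
\cG=(N_Q\boxtimes N_P')(X).
\]

\begin{lemma}\label{L:duality}
For all $i$,
\[
H^i(C_n,\wedge^eM_P^\vee\otimes N_Q)\cong H^{e+i}(C_n\times C_e,\cG)\cong H^{e+i}(C_e,\wedge^n\cW_Q\otimes N'_P).
\]
In particular the first group is zero for $i>0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:coh} to $P-D$ on the fibers of $\pi_1$, and to $Q+F$ on the fibers of $\pi_2$. By base change, the natural maps
\[
\wedge^eM_P\to\pi_{1*}\bigl(\pi_2^*N_P(-X)\bigr),\qquad
\wedge^n\cW_Q\to\pi_{2*}\bigl(\pi_1^*N_Q(X)\bigr)
\]
are isomorphisms, and there are no higher direct images. By Serre duality along $\pi_1$, the only nonzero direct image of $\cG$ on $C_n$ is $R^e\pi_{1*}\cG=\wedge^eM_P^\vee\otimes N_Q$. The only one on $C_e$ is $\pi_{2*}\cG=\wedge^n\cW_Q\otimes N_P'$. This gives the two isomorphisms. The last assertion holds because $\dim C_e=e$.
\end{proof}

The first consequence concerns the multiplication map
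\[
\mu_n:\wedge^nH^0(A)\otimes\wedge^nH^0(B)\longrightarrow H^0(C_n,N_A\otimes N_B),
\]
whose relation to the minors is the starting point of \cite{AP}. For $n=1$ the statement is a case of Green's $H^0$-lemma \cite{Gr}.

\begin{prop}\label{P:mult}
Suppose that $H^1(B)=0$, that $H^1(A-D)=0$ for all $D\in C_n$, and that $h^0(K+A-B)<h^0(A)-n$. Then $\mu_n$ is onto.
\end{prop}

\begin{proof}
Take $P=A$, $Q=B$ and $e=h^0(A)-n=\rk M_A$. We compute the map $H^e(\cG(-X))\to H^e(\cG)$ through both projections, as in Lemma \ref{L:duality}.

Through $\pi_1$, it is the map on global sections induced by the restriction
\[
\wedge^eH^0(A)^\vee\otimes N_B\to\wedge^eM_A^\vee\otimes N_B .
\]
After a trivialization of $\det H^0(A)$, this restriction is the evaluation $\wedge^nH^0(A)\otimes N_B\to N_A\otimes N_B$. So our map is $\mu_n$. Through $\pi_2$, it is the map on $H^e$ induced by the inclusion
\[
\wedge^nH^0(B)\otimes N_A'\to\wedge^n\cW_B\otimes N_A' .
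\]
By Serre duality on $C_e$, it is therefore enough to show that a homomorphism $\phi:\wedge^n\cW_B\to N_A$ which kills $\wedge^nH^0(B)$ is zero.

Pull back to $C^e$, with coordinates $y_1,\dots,y_e$, and filter $\cW_B$ by the subbundles $\cW_i$ with fibers $H^0(B+y_1+\dots+y_i)$. We know that $\phi$ kills $\wedge^n\cW_0$. If it kills $\wedge^n\cW_{i-1}$, it induces a map
\[
\wedge^n\cW_i/\wedge^n\cW_{i-1}=\wedge^{n-1}\cW_{i-1}\otimes(\cW_i/\cW_{i-1})\longrightarrow N_A .
\]
Restrict this to the copy of $C$ on which $y_i$ moves and the other coordinates are fixed and general. There $\cW_{i-1}$ is trivial, $\cW_i/\cW_{i-1}$ is $B-K+\sum_{j<i}y_j$, and $N_A$ is $A-\sum_{j\ne i}y_j$. So the map is given by sections of $K+A-B$ which vanish at $e-1$ general points. These are zero, because $h^0(K+A-B)\le e-1$. Hence $\phi$ kills $\wedge^n\cW_i$, and by induction $\phi=0$.
\end{proof}

For the second consequence, let $L=A+B$ and $S=\sym H^0(L)$. On $C_n$ put $\cN=N_A\otimes N_B$, and form the graded $S$-module
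\[
\Gamma_n=\bigoplus_{m\ge0}H^0(C_n,\cN\otimes\sym^mE_L).
\]

\begin{prop}\label{P:linear}
If $\deg L\ge3g+2n-1$, then $\Gamma_n$ has a presentation with generators in degree $0$ and relations in degree $1$.
\end{prop}

\begin{proof}
Here $H^1(L-D)=0$ for all $D\in C_n$, and $M_L$ has rank at least $2g+n$. For $0\le i\le n+1$ put $e=\rk M_L-i\ge2g-1$. Since $\det M_L\cong N_L^{-1}$, formula \eqref{E:product} gives
\[
\wedge^iM_L\otimes\cN\cong\wedge^eM_L^\vee\otimes N_{\OO_C}.
\]
Divisors of degree $e$ are nonspecial, so Lemma \ref{L:duality} applies with $P=L$ and $Q=\OO_C$. It shows that this bundle has no higher cohomology. Now take the Koszul resolution
\[
\cdots\to\cK_1\to\cK_0\to\cN\otimes\sym E_L\to0,\qquad \cK_i=\wedge^iM_L\otimes\cN\otimes S(-i).
\]
As $\dim C_n=n$, we have $H^i(\cK_i)=H^i(\cK_{i+1})=0$ for all $i>0$. Breaking the resolution into short exact sequences, we conclude that $H^0(\cK_1)\to H^0(\cK_0)\to\Gamma_n\to0$ is exact.
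\end{proof}

\noindent{\bf Remark.} The cohomology of $\wedge^iM_L\otimes\cN$ is also central in \cite{ENP}, where line bundles of smaller degree are treated. The short argument suffices here because in the application $\deg L\ge4g+2k$.

\section[The Conjecture of Eisenbud, Koh, and Stillman]{The Scheme Structure of $R^k$ and the Conjecture of Eisenbud, Koh, and Stillman}

\begin{thm}\label{T:eks}
Let $k\ge1$, and let $A$ and $B$ have degree at least $2g+k$. If both degrees equal $2g+k$, assume that $A\not\cong B$. Then the homogeneous ideal of $\Sec^{k-1}(C)$ in the embedding by $L=A+B$ is generated by the minors of size $k+1$ of the multiplication matrix $H^0(A)\otimes H^0(B)\to H^0(L)$. In particular $\Sigma_k=R^k$ as schemes.
\end{thm}

This contains \cite[Theorem 7.4]{Gi}. In characteristic zero it is the first assertion of \cite[Theorem A]{AP}.

Let $I_n\subset S$ be the ideal of $\Sigma_n$, so that $I_0$ is the irrelevant ideal. We note that
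\begin{equation}\label{E:low}
I_n\ \text{ contains no nonzero form of degree at most } n .
\end{equation}
To see this, take a basis of $U^\vee$ consisting of evaluations at points of $C$. Every coordinate subspace of dimension at most $n$ lies in $\Sigma_n$, so every monomial of a form in $I_n$ involves more than $n$ variables.

We study $I_k$ through the quotients $I_{n-1}/I_n$. Describing them by a divisor on the secant bundle of \cite{Be} is an idea of \cite{ENP}. Here Lemma \ref{L:rank} supplies the equation of that divisor.

\begin{lemma}\label{L:divide}
For every $n\ge1$ there is an injection of graded $S$-modules $I_{n-1}/I_n\to\Gamma_n(-n)$ which sends the minor $\det(a_ib_j)$ to $\mu_n(a_1\wedge\dots\wedge a_n\otimes b_1\wedge\dots\wedge b_n)$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to C_n$ be the total space of $E_L^\vee$. It is the smooth variety of pairs $(D,\tau)$ with $\tau\in H^0(L|_D)^\vee$, and $\Gamma_n=H^0(Y,\pi^*\cN)$. The natural map $\beta:Y\to U^\vee$ has dense image in $\Sigma_n$, so the kernel of $\beta^*$ is $I_n$.

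The determinant of the pairing $\tau(ab)$ on $H^0(A|_D)\times H^0(B|_D)$ is a section $\delta$ of $\pi^*\cN^{-1}$, homogeneous of degree $n$ in $\tau$. By its definition,
\[
\beta^*\det(a_ib_j)=\delta\cdot\mu_n(a_1\wedge\dots\wedge a_n\otimes b_1\wedge\dots\wedge b_n).
\]
By Lemma \ref{L:rank}, $\delta$ vanishes exactly where $\tau$ is not primitive. Hence its divisor $Z$ is mapped by $\beta$ into $\Sigma_{n-1}$. Also $Z$ contains no fiber of $\pi$, so each component of $Z$ dominates $C_n$. On the fiber over a reduced divisor, $\delta$ is the product of the $n$ coordinates. Therefore $Z$ is reduced.

It follows that $\delta$ divides $\beta^*f$ for every $f\in I_{n-1}$. The required map is $f\mapsto\beta^*f/\delta$.
\end{proof}

\begin{prop}\label{P:criterion}
If $\deg L\ge3g+2k-1$ and $\mu_1,\dots,\mu_{k+1}$ are onto, then $I_k$ is generated by the minors of size $k+1$.
\end{prop}

\begin{proof}
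Let $1\le n\le k$. By Proposition \ref{P:linear}, $\Gamma_n$ is generated by its part of degree zero, which is the image of $\mu_n$. So the injection of Lemma \ref{L:divide} is an isomorphism, and $\Tor_1^S(I_{n-1}/I_n,\Bbbk)$ is concentrated in degree $n+1$. The module $S/I_k$ has a filtration whose quotients are these modules and $S/I_0=\Bbbk$. Hence $\Tor_1^S(S/I_k,\Bbbk)=I_k/I_0I_k$ vanishes in degrees greater than $k+1$.

By \eqref{E:low}, $I_k$ is thus generated by its forms of degree $k+1$. By \eqref{E:low} for $I_{k+1}$ and Lemma \ref{L:divide}, the space of these forms embeds in $H^0(C_{k+1},\cN)$. Since $\mu_{k+1}$ is onto, the images of the minors already span $H^0(C_{k+1},\cN)$. So the minors span the forms of degree $k+1$ in $I_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eks}]
We may assume that $\deg A\le\deg B$. Let $1\le n\le k+1$. The bundles $B$ and $A-D$, for $D\in C_n$, have degree at least $2g-1$ and so are nonspecial. Moreover
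\[
h^0(K+A-B)\le g\le\deg A-g-k\le h^0(A)-n .
\]
The first inequality holds because $\deg(K+A-B)\le2g-2$, and it is strict unless $A\cong B$. If $A\cong B$, the second is strict by hypothesis. So $\mu_n$ is onto by Proposition \ref{P:mult}. As $\deg L\ge4g+2k$, Proposition \ref{P:criterion} applies.
\end{proof}

\begin{cor}
If $\deg L\ge4g+2k$, then $\Sec^{j-1}(C)$ is determinantally presented for $1\le j\le k$.
\end{cor}

\begin{proof}
Take a general $A$ of degree $2g+k$, and $B=L-A$.
\end{proof}

\section{The Scheme Structure Below the Clifford Index}

Let $g\ge3$ again. Sections 6 and 7 of \cite{Gi} assert that $R^j$ is reduced for every $j$ below the Clifford index of $K$, of a line bundle of degree at least $2g+1$, or of a pair of such bundles. The argument applies to $R^j$ a normality criterion that is stated for varieties, so it appears to presuppose reducedness. We do not prove the assertion in that generality.

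For line bundles of large degree we have it in the range of Theorem \ref{T:eks}. This is the whole range $j<\cliff(C,A)$ when $A=B$ has degree at least $2g+1$ and $A-K$ is effective, for instance when $\deg A\ge3g-2$. Indeed, a divisor in $|A-K|$ shows that $\cliff(C,A)\le\deg A-2g$. For the canonical bundle we have it away from the next smaller rank locus, by the tangent space computation of \cite{Gi}.

\begin{prop}
Let $A=B=K$ and $1\le j<\cliff(C)$. Then $R^j$ is smooth at every point of rank $j$. So $R^j=\Sigma_j$ as schemes away from $\Sigma_{j-1}$.
\end{prop}

\begin{proof}
By the proof of Theorem \ref{T:main}, a point $\xi$ of rank $j$ is primitive on a divisor $D$ of degree $j$ with $h^0(D)=1$, and the kernel of its form is $H^0(K-D)$. The tangent space to $R^j$ at $\xi$ consists of the $\eta$ which kill all products of two elements of this kernel.

Apply Lemmas \ref{L:dim} and \ref{L:rank}, with $A=B=K-D$, to the restriction of such an $\eta$ to $H^0(2K-2D)$. It has rank zero, so it is primitive on a divisor $F$ with
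\[
\deg F\le2g-2-\gamma-j,\qquad 0\ge\deg F-2r_{K-D}(F)=\cliff(D+F)-j .
\]
By \eqref{E:small}, $h^0(D+F)=1$, and the last inequality gives $F=0$. So $\eta\in T(2D)$, and the tangent space has dimension at most $2j=\dim\Sigma_j$.
\end{proof}

\noindent{\bf Remark.} If $1\le k<\cliff(C)$, then $4g-4\ge3g+2k-1$. By Proposition \ref{P:criterion}, the full assertion for $K$ would therefore follow, even for ideals, if $H^0(C_n,N_K)^{\otimes2}\to H^0(C_n,N_K^{\otimes2})$ were onto for all $n\le\cliff(C)$. The case $n=1$ is Noether's theorem, and the case $n=2$ is the subject of \cite{Sh}. We do not know whether this holds in general.

\end{document}
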